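\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Ss}{\mathbb S}
\newcommand{\U}{\mathbb U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\Mx}{\mathsf M}
\newcommand{\Hv}{\mathsf H}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Laha--Lukacs regressions without moments in noncommutative probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Laha--Lukacs regression problem for free random variables is solved with no assumption on moments. We show that the conditional mean and variance of $\X$ given $\X+\Y$ always exist, and we find all pairs for which the former is linear and the latter quadratic. Besides the free Meixner laws there is exactly one more family. It has no mean and contains the Cauchy and free $1/2$-stable laws. We also treat polynomial regressions of arbitrary degree and monotone independence, and we remove the moment assumptions from two characterizations by freeness.
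\end{abstract}
\maketitle

\section{Introduction}

Laha and Lukacs \cite{LL} determined the independent, square integrable random variables $X,Y$ for which the conditional mean of $X$ given $X+Y$ is linear and the conditional variance is quadratic. Bo\.zejko and Bryc \cite{BB} solved the free version of this problem for variables with all moments and arrived at the free Meixner laws. The converse is due to Ejsmont \cite{E}. Ejsmont, Franz and Szpojankowski \cite{EFS} replaced the combinatorics of \cite{BB} by Biane's subordination theorem \cite{Bi}. In this way they reduced the hypothesis to finite variance, and they obtained a monotone analogue. Subordination has since been applied to other regression schemes, see for example \cite{LS,SW}. As far as we know, finite variance is still the weakest hypothesis under which the free Laha--Lukacs theorem has been proved.

Our purpose is to remove this hypothesis altogether. It may seem to be needed even to state the problem. However, for any free self-adjoint $\X,\Y$ the operator $\X(i-\X-\Y)^{-1}$ is square integrable, so the first two conditional moments of $\X$ given $\X+\Y$ are always finite. We give the complete list of solutions in this generality. It is longer than the list in \cite{BB,EFS}, because a three-parameter family of laws without a mean appears. It follows that the free Meixner characterization holds for integrable variables, and that it fails if only the moments of order less than one are assumed finite.

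The same method handles polynomials of any degree. When both conditional moments are polynomials, the new family gives the only unbounded solutions. Under linear regression, conditional variances of every degree $n\ge3$ occur, and they are described by a Schwinger--Dyson equation. We also solve the monotone problem without moments. As applications, we remove the moment assumptions from the free Lukacs theorem of \cite{BB} and from the theorem on the sample mean and sample variance in \cite{CGL}.

Several ingredients come from earlier work. The idea of testing the regressions against resolvents and applying subordination is that of \cite{EFS}. We define conditional moments through the overlap measure, which Fevrier, Nica and Szpojankowski \cite{FNS} used to compute conditional expectations given $\X+\Y$ for bounded variables. The heavy-tailed laws themselves are known. Apart from the Cauchy laws, they are, up to reflection, the laws with cubic pseudo-variance function found by Bryc and Hassairi \cite{BH}.

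Section 2 collects the background and constructs the conditional moments. Section 3 contains the statements of the results, followed by their proofs.

\section{Prerequisites on free and monotone probability}

\subsection{Free probability}

Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\widetilde\A$ be the $*$-algebra of operators affiliated with $\A$. The trace extends to the positive elements of $\widetilde\A$ with values in $[0,\infty]$, and we write $\|T\|_2^2=\tau(T^*T)$. A \emph{random variable} is a self-adjoint $\X\in\widetilde\A$. We write $\X\sim\mu$ if $\mu$ is its distribution, and we call $\X$ or $\mu$ \emph{non-degenerate} if $\mu$ is not a point mass.

Random variables are free if the von Neumann algebras generated by their spectral projections are free. Any two laws are the distributions of two free random variables \cite{BV}. For bounded operators with $B$ free from $\{A_1,A_2\}$ we have
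\begin{equation}\label{eq:mixed}
\tau(A_1B)=\tau(A_1)\tau(B),\qquad
\tau(A_1BA_2B)=\tau(A_1)\tau(A_2)\tau(B^2)\ \text{ if }\tau(B)=0 .
\end{equation}

\subsection{Analytical tools}

The facts in this paragraph and the next can be found in \cite[Section 5]{BV}. For a probability measure $\mu$ on $\R$ and $z\in\C^+$ put
\[
G_\mu(z)=\int\frac{\mu(ds)}{z-s},\qquad L_\mu=\frac1{G_\mu},\qquad K_\mu(z)=z-L_\mu(z),\qquad
P_z(s)=-\Im\frac1{z-s}.
\]
An analytic map $g:\C^+\to\C^-$ is the Cauchy transform of a probability measure if and only if $iy\,g(iy)\to1$ as $y\to\infty$. The Nevanlinna representation of $L_\mu$ gives a positive measure $\rho_\mu$, with $\int(1+s^2)^{-1}\rho_\mu(ds)<\infty$, such that
\begin{equation}\label{eq:rho}
\Im\big(L_\mu(z)-z\big)=\int P_z\,d\rho_\mu .
\end{equation}
We have $K_\mu(iy)=o(y)$. If $\mu$ is non-degenerate, then $\rho_\mu\ne0$ and $K_\mu(\C^+)\subset\C^-$. Otherwise $K_\mu$ is a real constant.

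The Voiculescu transform $\varphi_\mu(\zeta)=L_\mu^{-1}(\zeta)-\zeta$ is defined on a truncated cone around the imaginary axis, where it is $o(\zeta)$. It determines $\mu$, and $\varphi_{\X+\Y}=\varphi_\X+\varphi_\Y$ for free $\X,\Y$. Every analytic $\varphi:\C^+\to\C^-$ with $\varphi(iy)=o(y)$ is the Voiculescu transform of a non-degenerate, freely infinitely divisible law. For large $y$,
\begin{equation}\label{eq:phiK}
\varphi_\mu(L_\mu(iy))=K_\mu(iy).
\end{equation}
By the identity theorem, a polynomial relation therefore holds between $\zeta$ and $\varphi_\mu(\zeta)$ if and only if it holds between $L_\mu$ and $K_\mu$ on $\C^+$.

Call a function on $\C^+$ \emph{regular at infinity} if for large $|z|$ it is a convergent series $z+a_0+a_1z^{-1}+\cdots$ with real coefficients. This class is closed under composition and under local inversion at $\infty$. By Stieltjes inversion, each of $\mu$ and $\rho_\mu$ has compact support if and only if $L_\mu$ is regular at infinity.

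\medskip\noindent\textbf{Free Meixner distributions}

\noindent Let $m,a\in\R$, $u>0$ and $b\ge-1$. We denote by $\Mx(m,u,a,b)$ the law with $K=m+ug$, where $g$ is the Cauchy transform of the semicircle law with mean $m+a$ and variance $(1+b)u$ (a point mass if $b=-1$). It has compact support, mean $m$ and variance $u$. In the notation of \cite{BB,EFS} it is the law of $m+\sqrt u\,\mathbb Z$ with $\mathbb Z\sim\mu_{a/\sqrt u,\,b}$. For $a=b=0$ it is semicircular.

\medskip\noindent\textbf{Heavy-tailed distributions}

\noindent Call $(\delta,\kappa)\in\R^2$ \emph{admissible} if $\kappa\neq0$ or $\delta<0$. Then $\delta-\kappa\zeta\notin[0,\infty)$ for $\zeta\in\C^+$, so this function has a unique square root $\psi:\C^+\to\C^-$, which is analytic. For $m\in\R$ we denote by $\Hv(m,\delta,\kappa)$ the freely infinitely divisible law with Voiculescu transform $m+\psi$.

By \eqref{eq:phiK}, $(K(z)-m-\kappa/2)^2=\delta+\kappa^2/4-\kappa(z-m)$. Hence the absolutely continuous part of this law has density
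\begin{equation}\label{eq:density}
\frac{\sqrt{\big(\kappa(s-m)-\delta-\kappa^2/4\big)_+}}{\pi\big((s-m)^2-\delta\big)} .
\end{equation}
In particular, the first absolute moment is infinite. For $\kappa=0$ we get the Cauchy laws, and $\Hv(0,0,\kappa)$ is free $1/2$-stable. For $\kappa\ne0$ there may also be one atom, see \cite[Section 4]{BH}.

\begin{lemm}\label{lem:laws}
Let $\mu$ be non-degenerate, let $m,u,a,b,\delta,\kappa\in\R$, and put $\psi=\varphi_\mu-m$.
\begin{itemize}
\item[(a)] $\zeta\psi=u+a\psi+b\psi^2$ if and only if $u>0$, $b\ge-1$ and $\mu=\Mx(m,u,a,b)$.
\item[(b)] $\psi^2=\delta-\kappa\zeta$ if and only if $(\delta,\kappa)$ is admissible and $\mu=\Hv(m,\delta,\kappa)$.
\item[(c)] For $\lambda>0$, whenever the laws on both sides are defined,
\[
\lambda\varphi_{\Mx(m,u,a,b)}=\varphi_{\Mx(\lambda m,\lambda u,a,b/\lambda)},\qquad
\lambda\varphi_{\Hv(m,\delta,\kappa)}=\varphi_{\Hv(\lambda m,\lambda^2\delta,\lambda^2\kappa)}.
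\]
\end{itemize}
\end{lemm}

\begin{proof}
Put $k=K_\mu-m$. This function maps $\C^+$ into $\C^-$.

(a) The equation is equivalent to $k\,(z-m-a-(1+b)k)=u$ on $\C^+$. Suppose it holds. Since $k(iy)=o(y)$, we get $u\neq0$ and $iy\,k(iy)\to u$. The real part of $iy\,k(iy)$ is positive, so $u>0$. Thus $g=k/u$ is a Cauchy transform, and
\[
1/g=z-m-a-(1+b)u\,g .
\]
As $\Im(1/g)\ge\Im z$, we have $b\geq-1$. The displayed equation says that the law of $g$ has Voiculescu transform $m+a+(1+b)u/\zeta$, so it is the required semicircle law. The converse follows by reversing these steps.

(b) Suppose the equation holds. By \eqref{eq:phiK}, $\psi$ takes values in $\C^-$ at the points $L_\mu(iy)$. Hence $(\delta,\kappa)$ is admissible and $\psi$ is the square root chosen above. The converse is the definition.

(c) The second formula follows from the definition. In the first, both sides minus $\lambda m$ solve $\zeta\psi=\lambda u+a\psi+(b/\lambda)\psi^2$ and are $o(\zeta)$. If two solutions $\psi_1,\psi_2$ differ at $\zeta$, then $\zeta=a+(b/\lambda)(\psi_1+\psi_2)$, which is impossible for large $\zeta$.
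\end{proof}

For a real function $h$ on $\C^+$, let $\partial h$ be the limit of $\pi^{-1}h(s+iy)\,ds$ as $y\downarrow0$, tested against continuous functions of compact support, when it exists. Stieltjes inversion says that $\partial\int P_z\,d\sigma=\sigma$ for every signed Radon measure $\sigma$ with $\int(1+s^2)^{-1}d|\sigma|<\infty$.

\begin{lemm}\label{lem:poly}
Let $G,L,\rho$ be associated with a probability measure $\mu$, and let $p$ be a real polynomial.
\begin{itemize}
\item[(a)] If $\int|p|(1+s^2)^{-1}d\mu<\infty$, there is a real polynomial $p^\sharp$ such that
\[
\int pP_z\,d\mu=\Im\big(p^\sharp(z)-p(z)G(z)\big).
\]
\item[(b)] $\partial\,\Im p=0$, $\ \partial\,\Im(pG)=-p\mu$ and $\ \partial\,\Im(pL)=p\rho$.
\item[(c)] $\rho=p\mu$ if and only if $L+pG$ is a real polynomial.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Write $(p(z)-p(s))/(z-s)=\sum_{j\ge0}c_j(s)z^j$. For $j\ge1$ the real polynomial $c_j$ vanishes or has degree at most $\deg p-2$, so it is $\mu$-integrable. Now integrate the identity
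\[
p(s)P_z(s)=\Im\Big(\sum_{j\ge1}c_j(s)z^j-\frac{p(z)}{z-s}\Big).
\]

(b) The first claim is clear. Let $J$ be a bounded open interval. Up to functions that are analytic across $J$ and real on $J$, we have $G=\int_J(z-s)^{-1}d\mu$ and $L=-\int_J(z-s)^{-1}d\rho$. Moving the factor $p(z)$ under these integrals as $p(s)$ changes them by real polynomials. Stieltjes inversion gives the other two claims on $J$.

(c) If $\rho=p\mu$, then (a) applies, and \eqref{eq:rho} shows that the analytic function $L+pG-z-p^\sharp$ is real valued. It is therefore a real constant. The converse follows from (b).
\end{proof}

\subsection{Complementary facts}\label{sec:cond}

We use Biane's theorem in the following form.

\begin{theo}[{\cite[Theorem 3.1]{Bi}}]\label{thm:biane}
Let $\X,\Y\in\widetilde\A$ be free random variables and $\Ss=\X+\Y$. There is an analytic map $\omega:\C^+\to\C^+$ with $\omega(iy)/(iy)\to1$ such that, for every bounded Borel function $f$,
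\[
\tau\big(f(\X)(z-\Ss)^{-1}\big)=\tau\big(f(\X)(\omega(z)-\X)^{-1}\big).
\]
\end{theo}

On $L^2(\A,\tau)$, left multiplication by functions of $\X$ commutes with right multiplication by functions of $\Ss$. The joint spectral measure at the vector $\I$ is a probability measure $\Pi$ on $\R^2$ with
\[
\int f(x)g(s)\,d\Pi=\tau\big(f(\X)g(\Ss)\big)
\]
for bounded Borel $f,g$. This is the \emph{overlap measure}, cf.\ \cite{FNS}.

More generally, let $\Pi(dx,ds)$ be a probability measure on $\R^2$ with marginals $\mu_1(dx)$ and $\mu(ds)$. We call $\Pi$ \emph{subordinated} if there is an analytic $\omega:\C^+\to\C^+$ with $\omega(iy)/(iy)\to1$ such that
\begin{equation}\label{eq:sub}
\int\frac{f(x)}{z-s}\,d\Pi=\int\frac{f(x)}{\omega(z)-x}\,d\mu_1
\end{equation}
for all bounded Borel $f$. By Theorem \ref{thm:biane}, the overlap measure is subordinated. From now on $G,L,K,\rho,\varphi$ without subscripts refer to $\mu$. Taking $f=1$ gives $L_{\mu_1}\circ\omega=L$, and hence, for large $y$,
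\begin{equation}\label{eq:phiomega}
\varphi_{\mu_1}(L(iy))=\omega(iy)-L(iy).
\end{equation}

The next lemma makes moment assumptions unnecessary.

\begin{lemm}\label{lem:L2}
If $\Pi$ is subordinated, then $\int x^2(1+s^2)^{-1}d\Pi<\infty$, and for $z\in\C^+$
\begin{equation}\label{eq:two}
\int xP_z(s)\,d\Pi=-\Im(\omega G)(z),\qquad
\int x^2P_z(s)\,d\Pi=\Im(\omega-\omega^2G)(z).
\end{equation}
\end{lemm}

\begin{proof}
Take imaginary parts in \eqref{eq:sub}. By monotone convergence,
\[
\int f(x)P_z(s)\,d\Pi=\int f(x)P_{\omega(z)}(x)\,d\mu_1
\]
for every Borel $f\ge0$. For $w\in\C^+$ the functions
\[
xP_w(x)=-\Im\frac{w}{w-x},\qquad x^2P_w(x)=\Im\Big(w-\frac{w^2}{w-x}\Big)
\]
are bounded in $x$. Apply the previous identity to $x^2$ and to the positive and negative parts of $x$, and use $G_{\mu_1}\circ\omega=G$. This gives \eqref{eq:two}. The first assertion is the case $z=i$.
\end{proof}

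Disintegrate $\Pi(dx,ds)=\Pi_s(dx)\mu(ds)$. By Lemma \ref{lem:L2}, $\Pi_s$ has a finite second moment for $\mu$-almost every $s$. Let $e(s)$ be its mean and $v(s)$ its variance. Identities for $e$ and $v$ are always meant $\mu$-almost everywhere. For free $\X,\Y$ we define
\[
\tau(\X|\Ss)=e(\Ss),\qquad \Var(\X|\Ss)=v(\Ss).
\]
If $\tau(\X^2)<\infty$, these are the usual $\tau(\X|\Ss)$ and $\tau(\X^2|\Ss)-\tau(\X|\Ss)^2$.

In general they have the following description, which does not mention $\Pi$. Let $\I_B$ be the spectral projection of $\Ss$ for a bounded Borel set $B$. By monotone convergence, $\|\X\I_B\|_2^2=\int x^2\mathbf 1_B(s)\,d\Pi$, which is finite. The map $f\otimes g\mapsto f(\X)g(\Ss)$ extends to an isometry from $L^2(\Pi)$ into $L^2(\A,\tau)$. Truncation shows that it sends $x\mathbf 1_B(s)$ to $\X\I_B$ and $e(s)\mathbf 1_B(s)$ to $e(\Ss)\I_B$. Therefore
\begin{equation}\label{eq:local}
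\tau(\I_B\X\I_B)=\int_Be\,d\mu,\qquad \big\|(\X-e(\Ss))\I_B\big\|_2^2=\int_Bv\,d\mu .
\end{equation}
These identities, for all bounded $B$, determine $e$ and $v$.

\subsection{Monotone independence}\label{sec:mon}

Let $\X,\Y$ be monotonically independent, in this order, with respect to a state $\phi$. See \cite{Mu} for the definition and \cite{Fr} for unbounded operators. The formula of Theorem \ref{thm:biane} then holds for $\phi$ with $\omega=L_\Y$, compare \cite[Section 2.4]{EFS}. In other words, the numbers $\phi(f(\X)g(\X+\Y))$ are the integrals of $f(x)g(s)$ against
\begin{equation}\label{eq:monPi}
\Pi(dx,ds)=\mu_\X(dx)\,k_x(ds),\qquad\text{where } G_{k_x}(z)=\frac1{L_\Y(z)-x}.
\end{equation}
This measure is defined for any two laws and is subordinated with $\omega=L_\Y$. We use its functions $e$ and $v$ as the conditional mean and variance in the monotone case. For square integrable variables, the monotone regression conditions of \cite{EFS} say that $e$ is linear and $v$ is quadratic.

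\section{The main results and proofs of the theorems}

Our main theorem extends \cite[Theorem 3.1]{EFS} and its converse \cite{E} to arbitrary free random variables. Case (ii) has no counterpart there.

\begin{theo}\label{thm:main}
Let $\X,\Y\in\widetilde\A$ be free non-degenerate random variables and $\Ss=\X+\Y$. Let $\alpha,c\in\R$, $\beta=1-\alpha$, and let $q$ be a real polynomial of degree at most two. Then
\begin{equation}\label{eq:reg}
\tau(\X|\Ss)=\alpha\Ss+c\,\I\qquad\text{and}\qquad\Var(\X|\Ss)=q(\Ss)
\end{equation}
if and only if $0<\alpha<1$ and one of the following holds.
\begin{itemize}
\item[(i)] For some $m,a\in\R$, $u>0$ and $b\ge-\min(\alpha,\beta)$,
\begin{gather*}
\X-c\sim\Mx(\alpha m,\alpha u,a,b/\alpha),\qquad \Y+c\sim\Mx(\beta m,\beta u,a,b/\beta),\\
q(s)=\frac{\alpha\beta}{1+b}\big(u+a(s-m)+b(s-m)^2\big).
\end{gather*}
\item[(ii)] For some $m\in\R$ and some admissible $(\delta,\kappa)$,
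\begin{gather*}
\X-c\sim\Hv(\alpha m,\alpha^2\delta,\alpha^2\kappa),\qquad \Y+c\sim\Hv(\beta m,\beta^2\delta,\beta^2\kappa),\\
q(s)=\alpha\beta\big((s-m)^2-\delta\big).
\end{gather*}
\end{itemize}
The law of $\Ss$ is $\Mx(m,u,a,b)$ in case \textup{(i)} and $\Hv(m,\delta,\kappa)$ in case \textup{(ii)}.
\end{theo}

\begin{Rem}
The theorem of \cite{EFS} is case (i) with $c=m=0$ and $u=1$. The coefficient of $s^2$ in $q$ is less than $\alpha\beta$ in case (i) and equal to $\alpha\beta$ in case (ii). So a conditional variance of the form assumed in \cite{EFS} already forces $\X$ and $\Y$ to be bounded.

For general $q$, case (ii) is excluded as soon as $\tau(|\X|)<\infty$, by \eqref{eq:density}. This is sharp, since Cauchy laws have all absolute moments of order less than one. For instance, free standard Cauchy variables satisfy $\tau(\X|\Ss)=\Ss/2$ and $\Var(\X|\Ss)=\I+\Ss^2/4$.
\end{Rem}

The second theorem drops the restrictions on the degrees.

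\begin{theo}\label{thm:poly}
Let $\X,\Y\in\widetilde\A$ be free and non-degenerate, and let $\Ss=\X+\Y\sim\mu$.
\begin{itemize}
\item[(a)] If $\tau(\X|\Ss)$ is a polynomial in $\Ss$ of degree at least two, then $\X$ and $\Y$ are bounded.
\item[(b)] Suppose $\tau(\X|\Ss)=\alpha\Ss+c\,\I$, and let $n\ge3$. Then $\Var(\X|\Ss)$ is a polynomial of degree $n$ in $\Ss$ if and only if $\X,\Y$ are bounded and there is a real polynomial $W$ of degree $n-1$ such that $\nu=\rho_\mu/\rho_\mu(\R)$ satisfies the Schwinger--Dyson equation
\begin{equation}\label{eq:SD}
\iint\frac{f(x)-f(y)}{x-y}\,\nu(dx)\nu(dy)=\int Wf\,d\nu\quad\text{for all polynomials }f.
\end{equation}
\item[(c)] For every $n\ge3$ and $\alpha\in(0,1)$ there is a pair satisfying the conditions in \textup{(b)}, with freely infinitely divisible laws.
\end{itemize}
In particular, if $\tau(\X|\Ss)$ and $\Var(\X|\Ss)$ are both polynomials in $\Ss$, then either $\X$ and $\Y$ are bounded or they are as in Theorem \ref{thm:main}\textup{(ii)}.
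\end{theo}

Next comes the monotone case. It was treated in \cite[Theorem 3.2]{EFS} for centered variables with finite variance.

\begin{theo}\label{thm:mon}
Let $\X,\Y$ be monotonically independent and non-degenerate, and let $\alpha,\beta,c,q$ be as in Theorem \ref{thm:main}. The measure \eqref{eq:monPi} satisfies $e(s)=\alpha s+c$ and $v=q$ if and only if $0<\alpha<1$,
\[
L_\Y(z)=\alpha z+c+\beta L_{\mu_0}(z),
\]
and one of the following holds.
\begin{itemize}
\item[(i)] $\mu_0=\Mx(m,u,a,b)$ with $b\ge-\alpha$, while $\X$ and $q$ are given by the formulas in Theorem \ref{thm:main}\textup{(i)}.
\item[(ii)] $\mu_0=\Hv(m,\delta,\kappa)$, while $\X$ and $q$ are given by the formulas in Theorem \ref{thm:main}\textup{(ii)}.
\end{itemize}
In both cases $\X+\Y\sim\mu_0$.
\end{theo}

The last result concerns characterizations by freeness. Part (a) was proved in \cite{BB} for variables with all moments. For the opposite implication see \cite{Sz} and the multivariate version in \cite{EHH}. Part (b) was proved in \cite{HNY} for bounded variables and in \cite{CGL} under finite variance. Our reductions to a regression problem follow \cite{BB}.

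\begin{coro}\label{cor:free}
The following hold with no assumption on moments.
\begin{itemize}
\item[(a)] Let $\X,\Y\in\widetilde\A$ be free, positive and non-degenerate, and suppose that $\Ss=\X+\Y$ has trivial kernel. If $\Ss^{-1/2}\X\Ss^{-1/2}$ is free from $\Ss$, then $\X$ and $\Y$ have free Poisson laws with the same jump size.
\item[(b)] Let $\X_1,\dots,\X_n\in\widetilde\A$, $n\ge2$, be free, identically distributed and non-degenerate. If $\Ss=\sum_j\X_j$ is free from $\Q=\sum_j(\X_j-\Ss/n)^2$, then $\X_1$ is semicircular.
\end{itemize}
\end{coro}

We turn to the proofs.

\subsection{Proof of Theorem \ref{thm:main}}

The argument rests on three lemmas. The first shows that a polynomial conditional mean determines the conditional variance in terms of $\mu$.

\begin{lemm}\label{lem:key}
Let $\Pi$ be subordinated and let $\ell$ be a real polynomial. Then $e=\ell$ if and only if $\omega=\ell+tL$ for some real polynomial $t$. In this case
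\begin{equation}\label{eq:key}
v\,\mu=t(1-t)\,\rho .
\end{equation}
If $\ell(s)=\alpha s+c$, then $t=1-\alpha$. If $\deg\ell\ge2$, then $t$ is not constant.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:L2}, $e$ and $e^2+v$ are integrable against $(1+s^2)^{-1}\mu(ds)$, and
\begin{equation}\label{eq:ev}
\int eP_z\,d\mu=-\Im(\omega G),\qquad \int(e^2+v)P_z\,d\mu=\Im(\omega-\omega^2G).
\end{equation}
Suppose $e=\ell$. Comparing the first formula with Lemma \ref{lem:poly}(a), we see that $(\omega-\ell)G+\ell^\sharp$ is real valued on $\C^+$, hence constant. Thus $t=(\omega-\ell)G$ is a real polynomial and $\omega=\ell+tL$.

Conversely, suppose $\omega=\ell+tL$. Then
\[
\omega G=\ell G+t,\qquad \omega-\omega^2G=\ell-2\ell t-\ell^2G+t(1-t)L .
\]
Apply $\partial$ to \eqref{eq:ev} and use Lemma \ref{lem:poly}(b). This gives $e\mu=\ell\mu$ and $(e^2+v)\mu=\ell^2\mu+t(1-t)\rho$. Hence $e=\ell$ and \eqref{eq:key} holds.

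The last two assertions follow from $\omega(iy)\sim iy$ and $L(iy)\sim iy$.
\end{proof}

\begin{lemm}\label{lem:linear}
Let $\Pi$ be subordinated. Assume that $\mu_1$ is non-degenerate and that $\omega(z)-z$ is not a real constant. For $\alpha,c\in\R$ and $\beta=1-\alpha$, the conditions
\[
e(s)=\alpha s+c,\qquad \omega(z)=\alpha z+c+\beta L(z),\qquad \varphi_{\mu_1}=\alpha\varphi+c
\]
are equivalent. They imply that $0<\alpha<1$, that $\mu$ is non-degenerate, and that
\begin{equation}\label{eq:var}
v\,\mu=\alpha\beta\,\rho .
\end{equation}
\end{lemm}

\begin{proof}
Lemma \ref{lem:key} gives the equivalence of the first two conditions, and also \eqref{eq:var}. The second condition reads $\omega-L=\alpha K+c$. By \eqref{eq:phiK}, \eqref{eq:phiomega} and the identity theorem, it is equivalent to the third.

Since $\omega-z=c-\beta K$ is not a real constant, $\beta\ne0$ and $\mu$ is non-degenerate. Since $\mu_1$ is non-degenerate, $\alpha\neq0$. Finally, $v\ge0$ and $\rho\neq0$, so \eqref{eq:var} gives $\alpha\beta>0$, that is, $0<\alpha<1$.
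\end{proof}

\begin{lemm}\label{lem:quad}
Let $\mu$ be non-degenerate and let $p(s)=p_2s^2+p_1s+p_0$ be real. Then $\rho=p\mu$ if and only if one of the following holds:
\begin{itemize}
\item $\mu=\Mx(m,u,a,b)$ with $b>-1$, and $p(s)=\big(u+a(s-m)+b(s-m)^2\big)/(1+b)$;
\item $\mu=\Hv(m,\delta,\kappa)$ and $p(s)=(s-m)^2-\delta$.
\end{itemize}
\end{lemm}

\begin{proof}
By Lemma \ref{lem:poly}(c), $\rho=p\mu$ means that $L^2-rL+p=0$ for some real polynomial $r$. Then $r=L+pG$, so $r(iy)/(iy)\to1+p_2$. Hence $r$ has the form $r(z)=(1+p_2)z+p_1-\kappa$ with $\kappa\in\R$. For such an $r$, expanding $p(K)=p(z-L)$ gives
\[
L^2-rL+p(z)=p(K)-L\big((1-p_2)K-\kappa\big).
\]
Therefore $\rho=p\mu$ if and only if, for some $\kappa\in\R$,
\begin{equation}\label{eq:master}
p(\varphi(\zeta))=\zeta\big((1-p_2)\varphi(\zeta)-\kappa\big).
\end{equation}

If $p_2\neq1$, put $m=\kappa/(1-p_2)$ and write $p(m+x)=(1-p_2)(u+ax+bx^2)$. Then $1+b=1/(1-p_2)\neq0$, and \eqref{eq:master} is the equation in Lemma \ref{lem:laws}(a).

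If $p_2=1$, write $p(s)=(s-m)^2-\delta$. Then \eqref{eq:master} is the equation in Lemma \ref{lem:laws}(b).

Conversely, each listed pair $(\mu,p)$ satisfies \eqref{eq:master} by the same substitutions, with $\kappa=m/(1+b)$ in the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ be the overlap measure. If $\omega(z)-z$ were a real constant, then by \eqref{eq:phiK} and \eqref{eq:phiomega} so would be $\varphi_\Y=\varphi-\varphi_\X$, and $\Y$ would be degenerate. Thus Lemma \ref{lem:linear} applies to every free non-degenerate pair.

Assume \eqref{eq:reg}. By Lemma \ref{lem:linear} and the additivity of the Voiculescu transform, $0<\alpha<1$ and
\begin{equation}\label{eq:powers}
\varphi_{\X-c}=\alpha\varphi,\qquad\varphi_{\Y+c}=\beta\varphi .
\end{equation}
Moreover $\rho=p\mu$ with $p=q/(\alpha\beta)$. Lemma \ref{lem:quad} now gives $\mu$ and $q$.

If $\mu=\Hv(m,\delta,\kappa)$, then (ii) follows from \eqref{eq:powers} and Lemma \ref{lem:laws}(c). If $\mu=\Mx(m,u,a,b)$, then $\psi=\varphi_{\X-c}-\alpha m$ satisfies $\zeta\psi=\alpha u+a\psi+(b/\alpha)\psi^2$. By Lemma \ref{lem:laws}(a), $b\ge-\alpha$ and $\X-c\sim\Mx(\alpha m,\alpha u,a,b/\alpha)$. The same argument applies to $\Y+c$ with $\beta$ in place of $\alpha$, and (i) follows.

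Conversely, assume $0<\alpha<1$ and (i) or (ii). Let $\mu_0$ be $\Mx(m,u,a,b)$ or $\Hv(m,\delta,\kappa)$, respectively. In the first case $b\ge-1/2>-1$. By Lemma \ref{lem:laws}(c), $\varphi_{\X-c}=\alpha\varphi_{\mu_0}$ and $\varphi_{\Y+c}=\beta\varphi_{\mu_0}$. Adding these gives $\mu=\mu_0$. Lemma \ref{lem:linear} yields $e(s)=\alpha s+c$ and $v\mu=\alpha\beta\rho$, and Lemma \ref{lem:quad} yields $\alpha\beta\rho=q\mu$. Hence $v=q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

\begin{proof}
We first show that if $e$ is a polynomial $\ell$ and $L$ is regular at infinity, then $\X$ and $\Y$ are bounded. The operator $\Ss$ is bounded, because $\mu$ has compact support. The function $\omega=\ell+tL$ is meromorphic at $\infty$ with real coefficients, and $\omega(iy)\sim iy$, so it is regular at infinity. Hence so is $L_\X=L\circ\omega^{-1}$. Thus $\X$ is bounded, and so is $\Y=\Ss-\X$.

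(a) By Lemma \ref{lem:key}, $t$ is not constant, so $t(1-t)<0$ outside a compact set. The left side of \eqref{eq:key} is a positive measure. Therefore $\rho$ has compact support, $L$ is regular at infinity, and the first paragraph applies.

(b) By \eqref{eq:var} and Lemma \ref{lem:poly}(c), $v=\alpha\beta p$ for a real polynomial $p$ if and only if
\begin{equation}\label{eq:alg}
L^2-rL+p=0
\end{equation}
for some real polynomial $r$. The polynomial $p$ is unique, because $\mu$ has infinite support. Indeed, otherwise $\rho\ne0$ would be carried by the zeros of the rational function $G$, which contradicts \eqref{eq:var}.

Suppose \eqref{eq:alg} holds with $\deg p=n\geq3$. From $r=L+pG$ we get $\deg r=n-1$. Since $2n-2>n$, the polynomial $r^2-4p$ has even degree and a positive leading coefficient. It therefore has a square root that is meromorphic at $\infty$ with real coefficients. On the connected set $\{z\in\C^+:|z|>R\}$, with $R$ large, $L$ coincides with one of the two functions $(r\pm\sqrt{r^2-4p})/2$. So $L$ is regular at infinity, and $\X,\Y$ are bounded.

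It remains to compare \eqref{eq:alg} with \eqref{eq:SD} when $\Ss$ is bounded. In that case $L=z-m-uG_\nu$ with $m\in\R$ and $u=\rho(\R)>0$. Let the real polynomials $r$ and $W$ be related by $r=2(z-m)-uW$. Then
\[
L(r-L)=(z-m)^2-u(z-m)W+u^2\big(WG_\nu-G_\nu^2\big).
\]
So \eqref{eq:alg} holds for some real polynomial $p$ if and only if $WG_\nu-G_\nu^2$ is a polynomial. With $m_j=\int x^jd\nu$, the coefficient of $z^{-k-1}$, $k\ge0$, in the expansion of this function at $\infty$ is
\[
\int Wx^k\,d\nu-\sum_{i+j=k-1}m_im_j .
\]
It vanishes exactly when \eqref{eq:SD} holds for $f=x^k$. Finally, $\deg W=n-1$ is equivalent to $\deg r=n-1$, and in that case $p=L(r-L)$ has degree $n$. This proves (b).

(c) We use a small analytic perturbation, in the spirit of \cite{BV95}. Put
\[
\eta=\frac{2^{-n}}{n-1},\qquad h(w)=\frac w2+\eta w^{n-1},\qquad \Lambda(w)=w+\frac1w-h(w),
\]
and let $D=\{w:|w|<2,\ \Im w<0\}$. On $\overline D$,
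\[
|\Im(\eta w^{n-1})|\le\eta(n-1)2^{n-2}|\Im w|=|\Im w|/4 .
\]
Hence $h(D)\subset\C^-$. On the circular part of the boundary of $D$ we have $\Im\Lambda=\Im w/4-\Im(\eta w^{n-1})\le0$, and on the real part $\Lambda$ is real except for its pole at $0$. So for $\zeta\in\C^+$ the polynomial
\[
w(\Lambda(w)-\zeta)=1-\zeta w+w^2/2-\eta w^n
\]
has no zero on the boundary of $D$. The number of its zeros in $D$ is therefore independent of $\zeta\in\C^+$. For $\zeta=iy$ with $y$ large, Rouch\'e's theorem gives exactly one zero in $|w|<2$. This zero is asymptotic to $1/\zeta$, so it lies in $D$.

Thus $\Lambda(w)=\zeta$ has a unique, simple solution $w(\zeta)\in D$, which is analytic in $\zeta\in\C^+$. The function $\varphi=h\circ w:\C^+\to\C^-$ is bounded, so it is the Voiculescu transform of a freely infinitely divisible law $\mu$. The same is true of $\alpha\varphi$ and $\beta\varphi$. Let $\X,\Y$ be free with these two transforms. Then $\Ss\sim\mu$, and $\tau(\X|\Ss)=\alpha\Ss$ by Lemma \ref{lem:linear}.

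For $\zeta$ in a truncated cone and $w=w(\zeta)$ we have $L^{-1}(\zeta)=\zeta+h(w)=w+1/w$, that is, $L(w+1/w)=\Lambda(w)$. The Laurent polynomials $\Lambda(w)+\Lambda(1/w)$ and $\Lambda(w)\Lambda(1/w)$ are invariant under $w\mapsto1/w$. They are therefore real polynomials $r(z)$ and $p(z)$ in $z=w+1/w$, and \eqref{eq:alg} holds. The highest term of $\Lambda(w)\Lambda(1/w)$ is $-\eta w^n$, so $\deg p=n$.

The last sentence of the theorem follows from (a), (b) and Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mon}}

\begin{proof}
Here $\omega=L_\Y$, and $L_\Y(z)-z$ is not a real constant because $\Y$ is non-degenerate. So Lemma \ref{lem:linear} applies to the measure \eqref{eq:monPi}.

If $e(s)=\alpha s+c$ and $v=q$, that lemma gives $0<\alpha<1$ and
\[
L_\Y=\alpha z+c+\beta L,\qquad\varphi_{\X-c}=\alpha\varphi,\qquad\alpha\beta\rho=q\mu .
\]
Take $\mu_0=\mu$. Lemma \ref{lem:quad} gives $\mu_0$ and $q$. Lemma \ref{lem:laws} then gives the law of $\X$, together with $b\ge-\alpha$ in the Meixner case, as in the proof of Theorem \ref{thm:main}.

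Conversely, assume the stated conditions. In case (i) we have $b\ge-\alpha>-1$. By Lemma \ref{lem:laws}(c), $\varphi_\X=\alpha\varphi_{\mu_0}+c$. So for $z=iy$ with $y$ large,
\[
L_\X^{-1}(L_{\mu_0}(z))=L_{\mu_0}(z)+\alpha K_{\mu_0}(z)+c=L_\Y(z).
\]
Hence $L=L_\X\circ L_\Y=L_{\mu_0}$, that is, $\mu=\mu_0$. Lemmas \ref{lem:linear} and \ref{lem:quad} now give $e(s)=\alpha s+c$ and $v=q$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:free}}

\begin{proof}
Throughout, $B$ is a bounded Borel set and $\I_B$ is the corresponding spectral projection of $\Ss$.

(a) The operator $\U=\Ss^{-1/2}\X\Ss^{-1/2}$ satisfies $0\le\U\le\I$. Put $\alpha=\tau(\U)$, $\U_0=\U-\alpha\I$ and $\theta=\tau(\U_0^2)$. The operator $A=\Ss\I_B$ is bounded, and by \eqref{eq:mixed}
\[
\tau(\I_B\X\I_B)=\tau(A^{1/2}\U A^{1/2})=\alpha\tau(A).
\]
So $e(s)=\alpha s$ by \eqref{eq:local}. Next, $(\X-\alpha\Ss)\I_B=\Ss^{1/2}\U_0A^{1/2}$. With $\Ss_N=\Ss\I_{[0,N]}$, formulas \eqref{eq:local} and \eqref{eq:mixed} and monotone convergence give
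\[
\int_Bv\,d\mu=\lim_{N\to\infty}\tau(\Ss_N\U_0A\U_0)=\lim_{N\to\infty}\theta\,\tau(\Ss_N)\int_Bs\,\mu(ds).
\]
The left side is finite for all $B$, and by \eqref{eq:var} it is positive for some $B$. Hence $\theta>0$, $\tau(\Ss)<\infty$ and $v(s)=\theta\tau(\Ss)s$.

We are thus in case (i) of Theorem \ref{thm:main} with $c=b=0$, $a>0$ and $u=am$. By Lemma \ref{lem:laws}(a), $\varphi(\zeta)=m+u/(\zeta-a)=m\zeta/(\zeta-a)$. By \eqref{eq:powers}, $\X$ and $\Y$ are free Poisson with jump size $a$ and rates $\alpha m/a$ and $\beta m/a$.

(b) For each $j$ the variables $\X_j$ and $\Ss-\X_j$ are free and non-degenerate, and $\varphi_{\X_j}=\varphi/n$. By Lemma \ref{lem:linear}, $\tau(\X_j|\Ss)=\Ss/n$, and the conditional variance $v$ does not depend on $j$. By \eqref{eq:local},
\[
\tau(\I_B\Q\I_B)=\sum_{j=1}^n\big\|(\X_j-\Ss/n)\I_B\big\|_2^2=n\int_Bv\,d\mu<\infty .
\]
If $\mu(B)>0$, then freeness, applied to the truncations of $\Q$, shows that the left side equals $\tau(\Q)\mu(B)$. Hence $\tau(\Q)<\infty$ and $v$ is constant. We are in case (i) of Theorem \ref{thm:main} with $a=b=0$, so $\X_1$ is semicircular.
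\end{proof}

\end{document}
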